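\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Bernoulli convolutions and Landau's inequality]{Entropy of Bernoulli convolutions and Landau's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

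\begin{abstract}
Breuillard and Varj\'u proved that the entropy of the random walk generated by $x\mapsto\lambda x\pm1$, with $\lambda$ algebraic, is comparable to $\min\{1,\log M_\lambda\}$, where $M_\lambda$ is the Mahler measure. We give a short proof that uses only discrete entropy. By Landau's inequality, the value of $\sum\pm\lambda^j$ determines the first sign up to a mean square error of $M_\lambda^{-2}$, and the chain rule turns this into the lower bound. The argument also replaces the numerically estimated constant $0.44$ by a proved constant $0.645$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\ldots$ be independent random signs, each equal to $1$ or $-1$ with probability $1/2$. For $0<\lambda<1$, the law $\mu_\lambda$ of $\sum_{j\ge0}\xi_j\lambda^j$ is called a Bernoulli convolution. Its dimension is governed by the coincidences among the partial sums
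\[
X_n:=\sum_{j=0}^{n-1}\xi_j\lambda^j .
\]
These are measured by the \emph{entropy}
\begin{equation}\label{eq:h}
h_\lambda:=\lim_{n\to\infty}\frac{H(X_n)}{n},
\end{equation}
which makes sense for every $\lambda\in\C$. Here $H$ is the Shannon entropy. \emph{Throughout, $\log$ has base $2$ and $\ln$ is the natural logarithm.} For algebraic $\lambda\in(1/2,1)$, the work of Hochman \cite{Hoc} (see \cite[\S3.4]{BV}) gives
\begin{equation}\label{eq:hochman}
\dim\mu_\lambda=\min\Big\{1,\frac{h_\lambda}{\log\lambda^{-1}}\Big\}.
\end{equation}

The Mahler measure of a polynomial $f=a\prod_i(x-\alpha_i)\in\C[x]$ is
\[
M(f):=|a|\prod_i\max\{1,|\alpha_i|\}.
\]
For an algebraic number $\lambda$ with minimal polynomial $\pi_\lambda\in\Z[x]$, we put $M_\lambda:=M(\pi_\lambda)$. The purpose of this note is to give a simple proof of the main theorem of Breuillard and Varj\'u \cite[Theorem 5]{BV}, in the following explicit form.

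\begin{theorem}\label{th:main}
Every algebraic number $\lambda\in\C$ satisfies
\[
c\min\{1,\log M_\lambda\}\le h_\lambda\le\min\{1,\log M_\lambda\},
\qquad\text{where } c=\frac{3}{8\ln2}>0.54 .
\]
\end{theorem}

The difficulty lies in the lower bound, whose constant must not depend on the degree of $\lambda$. In \cite{BV} the existence of such a constant is proved, and the value $0.44$ is obtained by a computation that the authors describe as non-rigorous. The theorem is the key step in their proof that Lehmer's conjecture is equivalent to a uniform lower bound for the exponential growth rates of subgroups of $\mathrm{GL}_d(\C)$. We do not revisit the group theory here.

A few more lines give a sharper estimate. For $0\le t\le1$, set
\begin{equation}\label{eq:psi}
\psi(t):=\frac1{\ln2}\sum_{k\ge1}\frac{t^k}{2k(2k-1)}.
\end{equation}
This function is continuous, increasing and convex, and $\psi(1)=1$.

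\begin{theorem}\label{th:sharper}
Every algebraic number $\lambda$ satisfies $h_\lambda\ge\psi(1-M_\lambda^{-2})$. Consequently, Theorem \ref{th:main} holds with $c$ replaced by
\[
c_1:=\psi(3/4)=\frac{\sqrt3}{2}\log(2+\sqrt3)-1=0.6454\ldots
\]
\end{theorem}

In particular, $h_\lambda$ is close to $1$ whenever $M_\lambda$ is large, a fact deduced from the arguments of \cite{BV} in \cite[Theorem 9]{Var}. Combining Theorem \ref{th:sharper} with \eqref{eq:hochman}, we get the following.

\begin{corollary}
If $\lambda\in(1/2,1)$ is algebraic and $\lambda\ge\min\{2,M_\lambda\}^{-0.645}$, then $\dim\mu_\lambda=1$.
\end{corollary}

The method also covers the extension stated in \cite[Remark 6]{BV}. Write $h_{\lambda,\nu}$ for the limit \eqref{eq:h} when the $\xi_j$ are independent with a common law $\nu$.

\begin{theorem}\label{th:general}
Let $\nu$ be a finitely supported probability measure on $\Q$ that is not a point mass. There is $c(\nu)>0$ such that every algebraic unit $\lambda$ satisfies
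\[
c(\nu)\min\{1,\log M_\lambda\}\le h_{\lambda,\nu}\le\min\{H(\nu),\log M_\lambda\}.
\]
Given $0<\eps<1$, one may take $c(\nu)=1-\eps$ when $\nu$ is the binomial law with parameters $N$ and $1/2$, and $N$ is large enough.
\end{theorem}

The proof of the lower bound in \cite{BV} works with a self-affine measure in a space whose dimension is the number of conjugates of $\lambda$ inside the unit disc. This measure is smoothed by Gaussians at many scales, and the scales are compared by a submodularity inequality for differential entropy. The choice of a matrix with prescribed eigenvalues and singular values then leads to a one-dimensional variational problem. We need none of these steps. We ask instead how well $\xi_0$ can be estimated from the exact value of $X_n$, and we answer with one inequality for polynomials.

Let us indicate what is taken from earlier work. The reduction to algebraic units and the counting argument for the upper bound are standard, and both appear in \cite{BV}. The proof there also ends by keeping a single digit, and its matrix can be built from an $\ell^2$ norm on linear recurrence sequences, which is closely related to the Euclidean structure used below. Expressing an entropy increment as information about the first step is a classical device for random walks on groups \cite{KV}. Bounding entropy from below by a second moment is also familiar; see \cite{GMM} for random walks and \cite{IMR} for random signs. Finally, our Lemma \ref{lem:linear} is a finite-dimensional relative of the Szeg\H{o}--Kolmogorov prediction formula \cite{GS}. The contribution of this note is Proposition \ref{pr:digit}, which connects these ingredients.

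The entropy $h_\lambda$ goes back to Garsia \cite{Gar}. Lower bounds in terms of $\log\lambda^{-1}$ are given in \cite{HS}, and an algorithm for approximating $h_\lambda$ in \cite{AFKP}. The survey \cite{Var-survey} and the recent paper \cite{KK-Lp} both refer to \cite{BV} for the bound in terms of $M_\lambda$, and we know of no simpler proof of it in the literature. Kittle and Kogler \cite{KK} report short proofs of theorems from \cite{Hoc} and \cite{Var} in supplementary material, which we have not consulted.

\bigskip

Section \ref{sec:prelim} outlines the argument and recalls the elementary facts that it uses. Theorem \ref{th:main} is proved in Section \ref{sec:proof}. Section \ref{sec:more}, which is not needed for that proof, deals with Theorems \ref{th:sharper} and \ref{th:general}. We close with a question.

\section{Entropy and Mahler measure}\label{sec:prelim}

\subsection{Outline of the proof of Theorem \ref{th:main}}

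One may assume that $\lambda$ is an algebraic unit. Two strings of signs that give the same value of $X_n$ differ by a multiple of $\pi_\lambda$. The constant term of such a multiple is at most $M_\lambda^{-1}$ times its Euclidean norm. By duality, $X_n$ therefore determines $\xi_0$ up to an error $\sum b_j\xi_j$ with $\sum b_j^2\le M_\lambda^{-2}$. So $X_n$ carries a definite amount of information about $\xi_0$, and this amount is exactly $H(X_n)-H(X_{n-1})$.

\subsection{Basic properties of entropy}

We use the chain rule $H(X,Y)=H(X)+H(Y\mid X)$ and the bound $H(X)\le\log N$ for a variable with at most $N$ values; see \cite[Chapter 2]{CT}.

Let the digits $\xi_j$ be independent with a common finitely supported law, and put $X_0=0$. We have $X_{n+k}=X_n+\lambda^nX_k'$, where $X_k'$ is a copy of $X_k$ independent of $\xi_0,\ldots,\xi_{n-1}$. Hence $H(X_n)$ is subadditive, the limit \eqref{eq:h} exists, and it is at most $H(\xi_0)$.

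If $\lambda\ne0$, the relation $X_n=\xi_0+\lambda X_{n-1}'$ shows that $H(X_n\mid\xi_0)=H(X_{n-1})$. Expanding $H(\xi_0,X_n)$ in both orders gives
\begin{equation}\label{eq:increment}
H(X_n)-H(X_{n-1})=H(\xi_0)-H(\xi_0\mid X_n)\qquad(n\ge1).
\end{equation}

If $\xi$ is a $\{-1,1\}$-valued random variable with mean $u$, then
\begin{equation}\label{eq:sign}
1-H(\xi)=\frac{1+u}{2}\log(1+u)+\frac{1-u}{2}\log(1-u)=\psi(u^2)\ge\frac{u^2}{2\ln2}.
\end{equation}
The second equality is the Taylor expansion, extended to $u=\pm1$ by continuity. The inequality keeps only the first term of \eqref{eq:psi}.

\subsection{Basic properties of the Mahler measure}

We identify real polynomials of degree less than $n$ with their coefficient vectors in $\R^n$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm. For real polynomials $f$ and $g$ we have
\begin{equation}\label{eq:mahler}
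M(fg)=M(f)M(g),\qquad |f(0)|\le M(f)\le\|f\|.
\end{equation}
The first two statements are immediate from the definition. The last is Landau's inequality \cite{Lan}. For $f\neq0$ it follows from Jensen's formula, the concavity of the logarithm and Parseval's identity:
\[
\log M(f)=\int_0^1\log|f(e^{2\pi it})|\,dt\le\frac12\log\int_0^1|f(e^{2\pi it})|^2\,dt=\log\|f\|.
\]

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Reduction to algebraic units}\label{sec:units}

If $\lambda=0$, then $h_\lambda=\log M_\lambda=0$. Suppose that $\lambda\ne0$ is not a unit. The leading and constant coefficients of $\pi_\lambda$ are then non-zero integers, not both $\pm1$, of modulus at most $M_\lambda$. Hence $M_\lambda\ge2$.

If two distinct strings of signs gave the same value of $X_n$, then $\lambda$ would be a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. Both $\lambda$ and $\lambda^{-1}$ would be algebraic integers, which we have excluded. So $h_\lambda=1$, and the theorem holds.

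From now on $\lambda$ is a unit, that is, $\pi_\lambda$ is monic and $|\pi_\lambda(0)|=1$.

\subsection{Estimating the first digit}

\begin{lemma}\label{lem:linear}
Let $n\ge1$, and let $V\subset\R^n$ be the space of real polynomials of degree less than $n$ that are divisible by $\pi_\lambda$. There is $b\in\R^n$ with $\|b\|\le M_\lambda^{-1}$ such that $D(0)=\langle D,b\rangle$ for all $D\in V$.
\end{lemma}

\begin{proof}
If $D=\pi_\lambda S\in V$, then \eqref{eq:mahler} gives
\[
|D(0)|=|S(0)|\le M(S)=\frac{M(D)}{M_\lambda}\le\frac{\|D\|}{M_\lambda}.
\]
So the linear form $D\mapsto D(0)$ has norm at most $M_\lambda^{-1}$ on the Euclidean space $V$. Let $b\in V$ be the vector that represents it.
\end{proof}

It costs nothing to state the next result for general digits.

\begin{proposition}\label{pr:digit}
Let the digits $\xi_j$ be independent, with a common finitely supported law on $\Q$ of variance $\sigma^2$. For $n\ge1$, put $m_n:=\E(\xi_0\mid X_n)$. Then
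\[
\E\Var(\xi_0\mid X_n)\le\sigma^2M_\lambda^{-2}
\qquad\text{and}\qquad
\Var(m_n)\ge\sigma^2(1-M_\lambda^{-2}).
\]
\end{proposition}

\begin{proof}
Take $b=(b_0,\ldots,b_{n-1})$ from Lemma \ref{lem:linear} and put $Z=\sum_{j<n}b_j\xi_j$. Let $P$ and $P'$ be two outcomes of the random polynomial $\sum_{j<n}\xi_jx^j$ with $P(\lambda)=P'(\lambda)$. Their difference has rational coefficients and vanishes at $\lambda$, so it lies in $V$. Therefore
\[
P(0)-\langle P,b\rangle=P'(0)-\langle P',b\rangle .
\]
This says that $\xi_0-Z$ is a function of $X_n$. Hence
\[
\E\Var(\xi_0\mid X_n)=\E\Var(Z\mid X_n)\le\Var(Z)=\sigma^2\|b\|^2\le\sigma^2M_\lambda^{-2}.
\]
The second claim follows from $\sigma^2=\Var(m_n)+\E\Var(\xi_0\mid X_n)$.
\end{proof}

\subsection{Proof of the lower bound}

For fair signs we have $\sigma=1$ and $\E m_n=0$. Given $X_n$, the digit $\xi_0$ is a sign with mean $m_n$. By \eqref{eq:increment}, \eqref{eq:sign} and Proposition \ref{pr:digit},
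\begin{equation}\label{eq:key}
H(X_n)-H(X_{n-1})=\E\,\psi(m_n^2)\ge\frac{\E m_n^2}{2\ln2}\ge\frac{1-M_\lambda^{-2}}{2\ln2}.
\end{equation}
Summing over $n$, we see that the last quantity is a lower bound for $h_\lambda$.

The function $y\mapsto1-4^{-y}$ is increasing and concave, and takes the values $0$ and $3/4$ at $y=0$ and $y=1$. With $y=\log M_\lambda$ this gives
\begin{equation}\label{eq:chord}
1-M_\lambda^{-2}\ge\tfrac34\min\{1,\log M_\lambda\},
\end{equation}
and the lower bound is proved.\qed

\subsection{Proof of the upper bound}

We know that $h_\lambda\le H(\xi_0)=1$. The bound $h_\lambda\le\log M_\lambda$ follows from the next lemma with $K=1$, because it gives $H(X_n)\le n\log M_\lambda+d\log(6n)$.

\begin{lemma}\label{lem:count}
Let $d$ be the degree of $\lambda$, and let $K,n\ge1$. The polynomials of degree less than $n$ with coefficients in $\Z\cap[-K,K]$ take at most $(6Kn)^dM_\lambda^n$ values at $\lambda$.
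\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_d$ be the conjugates of $\lambda$. For such a polynomial $P$, let $t_i(P)$ be the real part of $P(\lambda_i)$ if $\operatorname{Im}\lambda_i\ge0$, and its imaginary part otherwise. Then
\[
|t_i(P)|\le R_i:=Kn\max\{1,|\lambda_i|\}^n ,
\]
so the integer vector $(\lfloor2t_i(P)\rfloor)_{i\le d}$ takes at most
$\prod_i(4R_i+2)\le(6Kn)^dM_\lambda^n$ values.

Suppose that $P$ and $P'$ give the same vector. The non-real $\lambda_i$ come in complex conjugate pairs, so the real and imaginary parts of every $(P-P')(\lambda_i)$ are less than $1/2$ in modulus. The norm $\prod_i(P-P')(\lambda_i)$ of the algebraic integer $(P-P')(\lambda)$ is thus a rational integer of modulus less than $1$. It must vanish, so $P(\lambda)=P'(\lambda)$.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\section{Proof of Theorems \ref{th:sharper} and \ref{th:general}}\label{sec:more}

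\subsection{The sharper constant}

\begin{proof}[Proof of Theorem \ref{th:sharper}]
By Paragraph \ref{sec:units}, we may assume that $\lambda$ is a unit. Put $t=1-M_\lambda^{-2}$. As $\psi$ is convex and increasing, the equality in \eqref{eq:key} and Proposition \ref{pr:digit} give
\[
H(X_n)-H(X_{n-1})\ge\psi(\E m_n^2)\ge\psi(t),
\]
so $h_\lambda\ge\psi(t)$. The closed form of $c_1$ comes from \eqref{eq:sign} with $u=\sqrt3/2$.

If $M_\lambda\ge2$, then $\psi(t)\ge\psi(3/4)=c_1$. If $M_\lambda=1$, there is nothing to prove. In the remaining case $0<t<3/4$, we use $\log M_\lambda=-\frac12\log(1-t)$ and consider
\[
g(t):=\frac{\psi(t)+\frac{c_1}2\log(1-t)}{t}
=\frac1{\ln2}\sum_{k\ge1}\Big(\frac1{2k-1}-c_1\Big)\frac{t^{k-1}}{2k}.
\]
Since $c_1>1/3$, all the non-constant terms have negative coefficients, so $g$ decreases on $(0,1)$. As $g(3/4)=0$, we get $g(t)\ge0$, that is, $\psi(t)\ge c_1\log M_\lambda$.
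\end{proof}

\subsection{General digits}

The role of \eqref{eq:sign} is now played by the following well-known inequality; compare \cite{BG}.

\begin{lemma}\label{lem:subgaussian}
Let $\xi$ and $X$ be finitely supported random variables, with $\xi$ real. Suppose that $s>0$ and $\E e^{t(\xi-\E\xi)}\le e^{s^2t^2/2}$ for all $t\in\R$. Then
\[
H(\xi)-H(\xi\mid X)\ge\frac{\Var(\E(\xi\mid X))}{2s^2\ln2}.
\]
\end{lemma}

\begin{proof}
We may assume $\E\xi=0$. Let $\nu$ be the law of $\xi$, let $q$ be its conditional law given a value of $X$, and let $u$ be the mean of $q$. Summing over the support of $q$ and using the concavity of $\ln$, we find
\[
\frac{s^2t^2}2\ge\ln\sum_aq(a)\frac{\nu(a)e^{ta}}{q(a)}\ge tu-\sum_aq(a)\ln\frac{q(a)}{\nu(a)}.
\]
The choice $t=u/s^2$ shows that the last sum is at least $u^2/(2s^2)$. Its average over the values of $X$ is $(H(\xi)-H(\xi\mid X))\ln2$.
\end{proof}

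\begin{proof}[Proof of Theorem \ref{th:general}]
Multiplying the digits by a common denominator does not change $H(X_n)$. So Lemma \ref{lem:count} gives $h_{\lambda,\nu}\le\log M_\lambda$, and we already know that $h_{\lambda,\nu}\le H(\nu)$.

Hoeffding's lemma \cite{Hoe} states that a random variable with values in an interval of length $2s$ satisfies the hypothesis of Lemma \ref{lem:subgaussian}. For any $s$ satisfying that hypothesis for $\xi_0$, we get from \eqref{eq:increment} and Proposition \ref{pr:digit} that
\begin{equation}\label{eq:general}
h_{\lambda,\nu}\ge\frac{\sigma^2}{s^2}\cdot\frac{1-M_\lambda^{-2}}{2\ln2}.
\end{equation}
By \eqref{eq:chord}, we may take $c(\nu)=3\sigma^2/(8s^2\ln2)$.

Now let $\nu$ be binomial with parameters $N$ and $1/2$. Since $\cosh(t/2)^N\le e^{Nt^2/8}$, we can take $s^2=\sigma^2=N/4$. If $M_\lambda\le e^\eps$, then \eqref{eq:general} and the inequality $1-e^{-y}\ge y-y^2/2$ for $y\ge0$ give
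\[
h_{\lambda,\nu}\ge(1-\ln M_\lambda)\log M_\lambda\ge(1-\eps)\log M_\lambda .
\]

For $M_\lambda>e^\eps$ we use two standard estimates. Let $U$ be uniform on $[-1/2,1/2]$ and independent of everything else. First, if $W$ is finitely supported on $\Z$, then $W+U$ has differential entropy $H(W)$. Gaussians maximize differential entropy for a given variance \cite[Chapter 8]{CT}, so
\begin{equation}\label{eq:maxent}
H(W)\le\tfrac12\log\big(2\pi e(\Var(W)+\tfrac1{12})\big).
\end{equation}
Second, let $f_N$ be the density of $(\xi_0-N/2+U)/\sigma$, so that $H(\nu)-\log\sigma=-\int f_N\log f_N$. By the de Moivre--Laplace local limit theorem, $f_N$ converges uniformly to the standard Gaussian density. In particular $f_N\le1$ for large $N$, and Fatou's lemma yields
\[
H(\nu)\ge\tfrac12\log(2\pi e\sigma^2)-\delta_N,\qquad\text{where }\delta_N\to0 .
\]

Apply \eqref{eq:maxent} to the conditional laws of $\xi_0$ given $X_n$ and average. By the concavity of $\log$ and Proposition \ref{pr:digit},
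\[
H(\xi_0\mid X_n)\le\tfrac12\log\big(2\pi e(\sigma^2M_\lambda^{-2}+\tfrac1{12})\big).
\]
With $M'=\min\{2,M_\lambda\}$, the identity \eqref{eq:increment} now gives
\[
h_{\lambda,\nu}\ge-\frac12\log\Big(M_\lambda^{-2}+\frac1{3N}\Big)-\delta_N
\ge\log M'-\frac12\log\Big(1+\frac4{3N}\Big)-\delta_N .
\]
When $N$ is large in terms of $\eps$ alone, the right hand side is at least $\log M'-\eps^2$. As $\log M'\ge\eps$, it is at least $(1-\eps)\log M'$.
\end{proof}

\section{Further directions}

The upper bound in Theorem \ref{th:main} need not be attained. It is strict when $\lambda^{-1}$ is a Pisot number in $(1,2)$, by Garsia \cite{Gar}; see also \cite[Proposition 7]{BV}. The optimal constant in the lower bound therefore lies in $[c_1,1)$.

\begin{problem}
What is the infimum of $h_\lambda/\min\{1,\log M_\lambda\}$ over the algebraic numbers with $M_\lambda>1$?
\end{problem}

The proof of Proposition \ref{pr:digit} uses only the variance of the error $\sum b_j\xi_j$. Finer information about its distribution might lead to a constant larger than $c_1$.

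\end{document}
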